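\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{question}{Question}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand\Pois{\operatorname{Pois}}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\X{\mathbf{X}}
\def\cc{\mathbf{c}}
\def\eps{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sL}{\mathscr{L}}

\numberwithin{equation}{section}

\begin{document}

\title[Oscillation for permutations fixing a $k$-set]{Oscillation in the proportion of permutations fixing a $k$-set}
\author{Claude}
\date{Autonomous unpublished manuscript}

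\begin{abstract}
Let $i(n,k)$ be the probability that a random $\pi\in\cS_n$ fixes a set of size $k$. Eberhard, Ford and Green showed that $i(n,k)\asymp k^{-\delta}(1+\log k)^{-3/2}$ for $k\le n/2$. We prove that this cannot be sharpened to an asymptotic formula whose constant depends only on $n/k$: the quantity $k^{\delta}(\log k)^{3/2}\,i(\lfloor vk\rfloor,k)$ has no limit for an unbounded set of $v$ of positive measure. This establishes, for $n$ proportional to $k$, oscillation of the kind conjectured by Green and Sawhney for $n=\infty$. We do not settle the case $n=\infty$, but we show that one of the two measures in their formula has no bounded density.
\end{abstract}

\maketitle

\section{Introduction and notation}

Choose $\pi\in\cS_n$ uniformly at random, and write $i(n,k)$ for the probability that some set of size $k$ is invariant under $\pi$. Now let $n$ and $k$ grow in a fixed ratio. Is $i(n,k)$ asymptotic to a constant times a power of $k$ times a power of $\log k$?

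The size of $i(n,k)$ is well understood. Following early bounds of {\L}uczak and Pyber \cite{LP} and of Diaconis, Fulman and Guralnick \cite{DFG}, it was shown by Pemantle, Peres and Rivin \cite{PPR} that $i(\infty,k)=\lim_{n\to\infty}i(n,k)$ equals $k^{-\delta+o(1)}$, where
\[
\delta=1-\frac{1+\log\log2}{\log2}\approx0.08607 .
\]
Eberhard, Ford and Green \cite{EFG}, adapting Ford's work \cite{Ford} on divisors, then proved that
\begin{equation}\label{efg}
i(n,k)\asymp R(k):=k^{-\delta}(1+\log k)^{-3/2}\qquad(1\le k\le n/2),
\end{equation}
and asked whether $i(\infty,k)/R(k)$ tends to a limit. Green and Sawhney \cite{GS} recently showed that this ratio is $f(\log_2k)+o(1)$ for a smooth function $f$ of period $1$. They conjecture that $f$ is not constant, although $\max f/\min f<1+2\cdot10^{-7}$. Oscillation of this type is known for the number of integers with many divisors \cite{BNPT}, and is suspected in the multiplication table problem \cite{BPPW}. As far as we know it has not been proved for $i(n,k)$ in any range. Our main result is that it does occur.

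\begin{theorem}\label{mainthm}
For every $v_0\ge2$, the set of $v>v_0$ for which $i(\lfloor vk\rfloor,k)/R(k)$ has no limit as $k\to\infty$ has positive Lebesgue measure.
\end{theorem}

Thus there is no formula $i(n,k)\sim C(n/k)k^{-\delta}(\log k)^{-3/2}$, even if it is required only when $n/k$ is large. The theorem falls short of the conjecture of Green and Sawhney: it does not cover $v=\infty$, and it does not identify any particular $v$.

The proof uses a one-parameter deformation of the Poisson model for cycle lengths. For $x>0$, let $\P_x$ be the law under which $X_1,X_2,\dots$ are independent and $X_j$ has distribution $\Pois(x^j/j)$. We speak of $X_j$ as the number of cycles of length $j$. Put $\X_k=(X_1,\dots,X_k)$ and
\[
\sL(\X_k)=\{m_1+2m_2+\dots+km_k:0\le m_j\le X_j\},
\]
and define
\[
G_k(w)=\frac{\P_x(k\in\sL(\X_k))}{R(k)},\qquad x=e^{w/k}.
\]
Then $G_k(0)=i(\infty,k)/R(k)$, so the question in \cite{EFG} is whether $G_k(w)$ converges at $w=0$. The next theorem shows that this could only be an isolated accident.

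\begin{theorem}\label{discrete}
Every bounded interval contains only finitely many $w$ for which $G_k(w)$ converges as $k\to\infty$.
\end{theorem}

For $w<0$, the quantity $G_k(w)$ is an average of $i(n,k)/R(k)$ over $n$. For $w>0$ it has no such meaning, but it is determined by analytic continuation, and it becomes much easier to study when $w$ is large. There are then so many long cycles that their effect can be computed explicitly, and the short cycles matter only through the number of their subset sums.

To make this precise, fix $\beta\in(0,1]$, let $N$ be a large real number, and write
\begin{equation}\label{setup}
x=e^{1/N},\qquad K=\lfloor\beta N\rfloor,\qquad U=\sL(\X_K),\qquad Y=\sum_{u\in U}x^{-u}.
\end{equation}
We also set
\[
s=-\frac{\log\log2}{\log2}\approx0.5288,\qquad\theta=2^s=\frac1{\log2},
\]
so that $\delta=1-\theta+s$. Our first ingredient is an asymptotically exact relative of the local-to-global principle of \cite{Ford,EFG}.

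\begin{proposition}\label{ltg}
There is a random variable $V\ge0$, depending only on $\beta$, such that $\E V=1$, $\E V^z\ne0$ whenever $\Re z=s$, and the function $\phi(\lambda)=\E(1-e^{-\lambda V})$ satisfies
\[
\limsup_{\substack{N\to\infty\\ k/N\to w}}\frac{\big|\P_x(k\in\sL(\X_k))-\E_x\,\phi(e^{w-\gamma}Y/K)\big|}{R(K)}=o(we^{sw})\qquad(w\to\infty).
\]
\end{proposition}

The non-vanishing of $\E V^z$ will allow us to undo the smoothing by $\phi$. The second ingredient says that $Y$ lies just below a power of $2$ abnormally often.

\begin{proposition}\label{size}
\emph{(Lower bound.)} Given $A>0$, there are $\beta\in(0,1]$ and $\eps\in(0,\frac1{20})$ with the following property. If the integer $M$ is large enough, $N$ is large enough in terms of $M$, and $r=\lfloor\log_2K\rfloor-M$, then
\begin{equation}\label{low}
\P_x(e^{-\eps}2^r\le Y\le2^r)\ge A\eps\,M2^{sM}R(K).
\end{equation}
\emph{(Upper bound.)} Uniformly for $K\ge1$, $T\ge1$ and $1\le x\le e^{1/K}$,
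\begin{equation}\label{up}
\P_x(|\sL(\X_K)|\ge K/T)\ll T^s(1+\log T)R(K).
\end{equation}
\end{proposition}

Here is the reason for \eqref{low}. The relevant configurations have about one cycle in each dyadic range. Suppose that the first $2H$ ranges contain only $H$ cycles. Their subset sums are then likely to be distinct, and they are so sparse that later cycles cause coincidences among only a proportion $\eps\approx2^{-H}$ of all sums. The price of this slow start is roughly $(2/e)^H$, which is much larger than $\eps$. Since $A$ is arbitrary, we can afford to lose constant factors everywhere, and we never need to compute the tiny amplitude of the oscillation.

The role of the ballot problem in this subject was discovered by Ford \cite{Ford}. The change of measure and random walk of Section \ref{ballot-sec}, the ratio $|U|/2^r$, and an approximation of the form $1-e^{-\lambda}$ all appear in \cite{GS}, though our proofs of Theorems \ref{mainthm} and \ref{discrete} use no results from that paper. The use of a Laplace transform to reach arbitrarily large $v$ is in the spirit of Granville and Soundararajan \cite{GrSo}.

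The lower bound also gives information about $f$. In \cite{GS} it is expressed as a multiple of $g*\mu*\mu'$, where $g$ is explicit and has no vanishing Fourier coefficient, and $\mu,\mu'$ are measures on $\R/\Z$ arising from the long and the short cycles respectively.

\begin{theorem}\label{muprime}
The measure $\mu'$ does not have a bounded density. In particular, infinitely many of its Fourier coefficients are non-zero.
\end{theorem}

We close with two questions left open by our method.

\begin{question}
Does $i(\lfloor vk\rfloor,k)/R(k)$ fail to converge for every $v\ge2$?
\end{question}

\begin{question}
Are all but finitely many Fourier coefficients of $\mu$ non-zero?
\end{question}

By Theorem \ref{muprime}, a positive answer to the second would prove the conjecture of Green and Sawhney.

\emph{Notation.} Implied constants are absolute unless we say otherwise. We write $\log_2$ for the logarithm to base $2$, $\gamma$ for Euler's constant, and $h_k=1+\frac12+\dots+\frac1k$, so that $\log(k+1)\le h_k\le1+\log k$. We make repeated use of Mecke's formula \cite[Theorem 4.1]{LaPe}: for a Poisson process $\Pi$ of intensity $m$ and any $F\ge0$,
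\[
\E\sum_{t\in\Pi}F(t,\Pi)=\int\E F(t,\Pi\cup\{t\})\,dm(t).
\]

\section{A ballot estimate}\label{ballot-sec}

We first compare $\P_x$ with $\P_1$. If $1\le x\le e^{1/K}$ then
\begin{equation}\label{extra}
0\le(x^j-1)/j\le2/K\qquad(1\le j\le K).
\end{equation}
So $\X_K$ under $\P_x$ may be obtained from $\X_K$ under $\P_1$ by adding independent \emph{extra} cycles, with intensity at most $2/K$ at each length. Their number is Poisson with mean at most $2$, and each of them at most doubles $|\sL(\X_K)|$.

Next we pass to a logarithmic scale. For $t>0$ let $a(t)$ be the least positive integer $a$ with $\theta h_a\ge t$. Then
\begin{equation}\label{at}
2^t/e\le a(t)\le2^t,
\end{equation}
and $\{t:a(t)=j\}$ is an interval of length $\theta/j$. In particular, if $t$ is uniform in $(i-1,i]$ then
\begin{equation}\label{atom}
\max_j\P(a(t)=j)\le2e\theta\cdot2^{-i}\le8\cdot2^{-i}.
\end{equation}
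If $\Pi$ is a Poisson process of rate $\log2$ on $(0,\infty)$, and each $t\in\Pi$ is regarded as a cycle of length $a(t)$, then the cycle counts have law $\P_1$. Let $\Q$ be the law under which $\Pi$ has rate $1$ instead. On configurations in $(0,\tau]$ with $r$ points,
\begin{equation}\label{tilt}
\frac{d\P_1}{d\Q}=(\log2)^re^{(1-\log2)\tau}=2^{-\delta\tau+s(\tau-r)}.
\end{equation}

Under $\Q$, the sequence $D_i=i-|\Pi\cap(0,i]|$, $i=0,1,2,\dots$, is a random walk with steps distributed as $1-\Pois(1)$. For integers $a,b,n\ge0$ put
\[
B_n(a,b)=\Q(a+D_i\ge0\text{ for }0\le i\le n,\ a+D_n=b).
\]
The following estimates are standard.

\begin{lemma}\label{ballot}
We have $B_n(a,b)\ll(a+1)(b+1)(n+1)^{-3/2}$. If $1\le b\le\sqrt n$, then
\[
\Q(D_i>0\text{ for }1\le i\le n,\ D_n=b)\asymp bn^{-3/2}.
\]
\end{lemma}

\begin{proof}
For the first bound we may assume that $n\ge3$. A given random walk with mean zero and finite positive variance, started at $a$, stays non-negative for $m$ steps with probability $O((a+1)/\sqrt m)$; see \cite[Section 5.1]{LL}. Apply this to the first $\lfloor n/3\rfloor$ steps, and to the last $\lfloor n/3\rfloor$ steps read backwards from $b$. Given these steps, the remaining ones must have a prescribed sum, which happens with probability $O(n^{-1/2})$.

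No step exceeds $1$, so by the cycle lemma (the ballot theorem of \cite{Tak}) the second probability is exactly $\frac bn\Q(D_n=b)$. Stirling's formula gives $\Q(D_n=b)\asymp n^{-1/2}$.
\end{proof}

We will use this lemma together with the inequality
\begin{equation}\label{conv}
\sum_{i=0}^n(i+1)^{-3/2}(n-i+1)^{-3/2}\ll(n+1)^{-3/2}.
\end{equation}

\section{The local-to-global principle}\label{ltg-sec}

In this section we prove Proposition \ref{ltg}, assuming the upper bound \eqref{up}, which is proved independently in Section \ref{upper}. The notation \eqref{setup} is in force. We begin by showing that the short cycles rarely represent $k$ on their own.

\begin{lemma}\label{short}
If $k\ge K\ge1$, then $\P_x(k\in U)\ll R(K)$.
\end{lemma}

\begin{proof}
The probability that $k$ can be represented without extra cycles is at most $i(\infty,k)\ll R(K)$, by \eqref{efg}. By \eqref{extra} and Mecke's formula, the probability that some representation uses an extra cycle is at most
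\[
\frac2K\sum_{j\le K}\P_x(k-j\in U)\le\frac2K\E_x|U|\le\frac{2e^2}K\E_1|\sL(\X_K)|.
\]
This is $O(R(K))$, because $\E_1|\sL(\X_K)|\asymp KR(K)$ by \cite[Proposition 1.4]{EFG}.
\end{proof}

For integers $t,L\ge1$, let $\nu_L(t)$ be the proportion of $\cS_t$ with no cycle of length at most $L$. Then
\begin{equation}\label{nu}
\nu_L(t)\le1/L,\qquad\text{and}\qquad\nu_L(t)\sim e^{-\gamma}/L\quad\text{as }L\to\infty,\ t/L\to\infty;
\end{equation}
see \cite[Lemma 2.3]{EFG} and \cite[Theorem 1.15]{toolkit}. By Cauchy's formula for the size of a conjugacy class, $x^t\nu_L(t)$ is the expected number, under $\P_x$, of sets of cycles longer than $L$ with total length $t$.

\begin{lemma}\label{janson}
Let $1\le L\le k$. Condition on $U'=\sL(\X_L)$, suppose that $k\notin U'$, and put
\[
\lambda=\sum_{u\in U',\,u<k}x^{k-u}\nu_L(k-u),\qquad\bar\lambda=\frac{x^k}L\sum_{u\in U'}x^{-u}.
\]
Then $\lambda\le\bar\lambda$, and
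\[
0\le1-e^{-\lambda}-\P_x(k\in\sL(\X_k)\mid U')\le\bar\lambda^2\frac{Nx^{-L}}L+2\bar\lambda\frac{|U'|}L.
\]
\end{lemma}

\begin{proof}
The bound $\lambda\le\bar\lambda$ follows from \eqref{nu}. Call a set of cycles longer than $L$ \emph{good} if its total length lies in $k-U'$. Then $k\in\sL(\X_k)$ exactly when a good set exists, and the expected number of good sets is $\lambda$. Let $\Delta$ be the expected number of ordered pairs of distinct good sets that have a cycle in common. The inequalities of Harris and Janson \cite[Theorem 8.1.1]{AS} give
\[
e^{-\lambda}\le\P_x(\text{no good set}\mid U')\le\min(1,e^{-\lambda+\Delta})\le e^{-\lambda}+\Delta.
\]
(They are stated for independent indicators. To apply them, replace each $X_j$ with $L<j\le k$ by a sum of $m$ independent indicators of mean $x^j/(jm)$, and let $m\to\infty$.)

To bound $\Delta$, classify a pair by the total length $t>L$ of its common part. The expected number of non-empty completions of this part to a good set is
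\[
\sum_{u\in U',\,u<k-t}x^{k-t-u}\nu_L(k-t-u)\le x^{-t}\bar\lambda .
\]
At most one of the two completions is empty, and this requires $k-t\in U'$. Hence
\[
\Delta\le\sum_{t>L}\frac{x^t}L\big(x^{-2t}\bar\lambda^2+2x^{-t}\bar\lambda1_{k-t\in U'}\big).
\]
The result follows, since $\sum_{t>L}x^{-t}\le Nx^{-L}$.
\end{proof}

We now define $V$. Let $\Xi$ be a Poisson process on $(\beta,\infty)$ of intensity $e^y\,dy/y$, and for $H>\beta$ set
\[
V_H=\frac\beta H\prod_{y\in\Xi,\,y\le H}(1+e^{-y}).
\]
The exponential formula for Poisson processes gives, for all $z\in\C$,
\begin{equation}\label{mellin}
\E V_H^z=\exp\int_\beta^H\Big(e^y\big((1+e^{-y})^z-1\big)-z\Big)\frac{dy}y .
\end{equation}
The expression in the large brackets vanishes at $z=1$, and is $O_z(e^{-y})$ in general. So $V_H$ is a martingale of mean $1$ that is bounded in $L^2$. Let $V$ be its limit. For $\Re z=s$, uniform integrability shows that $\E V^z$ is given by \eqref{mellin} with $H=\infty$. It is the exponential of a convergent integral, and therefore is not zero.

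\begin{lemma}\label{fixedU}
Fix $\Lambda\ge1$. Uniformly over the values of $U$ with $k\notin U$ and $|U|\le\Lambda e^{-w}K$,
\[
\P_x(k\in\sL(\X_k)\mid U)=\phi(e^{w-\gamma}Y/K)+o(1),
\]
where first $N\to\infty$ with $k/N\to w$, and then $w\to\infty$.
\end{lemma}

\begin{proof}
Fix $H\ge4$ and let $L=\lfloor HN\rfloor$. In this proof implied constants may depend on $\beta$, $\Lambda$ and $H$. Let $a_1,\dots,a_m$ be the cycle lengths in $(K,L]$, in random order. Then $m$ is Poisson with mean $\asymp1$. Given $m$, the $a_i$ are independent, and each takes any given value with probability $O(1/K)$.

The set $U'=\sL(\X_L)$ is the union of the $2^m$ translates $U+\sum_{i\in I}a_i$, so $|U'|\ll2^me^{-w}K$. Given $m$, the probability that $k\in U'$ is $O(2^me^{-w})$, and the expected total size of the pairwise intersections of the translates is
\[
\ll4^m|U|^2/K\ll4^me^{-2w}K .
\]
Since $x^k/L\ll e^w/K$, these intersections have a negligible effect on $\bar\lambda$. Thus $k\notin U'$ with probability $1-o(1)$, and
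\[
\bar\lambda=\frac{e^wY}KV_{H,N}+o(1)\quad\text{in probability},\qquad V_{H,N}=\frac\beta H\prod_{i=1}^m(1+x^{-a_i}).
\]
The terms with $u>k/2$ contribute at most $x^{k/2}|U'|/L\ll2^me^{-w/2}$ to each of $\lambda$ and $\bar\lambda$. Applying \eqref{nu} to the other terms gives $\lambda=e^{-\gamma}\bar\lambda+o(1)$ in probability.

As $N\to\infty$, the points $a_i/N$ converge in law to $\Xi\cap(\beta,H]$, so $V_{H,N}$ converges in law to $V_H$. Moreover $e^wY/K\le\Lambda$. Lemma \ref{janson} now shows that
\[
\big|\P_x(k\in\sL(\X_k)\mid U)-\phi(e^{w-\gamma}Y/K)\big|\le\Lambda^2e^{-H}\E V_H^2+\Lambda\E|V_H-V|+o(1),
\]
uniformly in $U$. Finally let $H\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ltg}]
We must bound the expectation of
\[
\big|\P_x(k\in\sL(\X_k)\mid U)-\phi(e^{w-\gamma}Y/K)\big|,
\]
a quantity that is at most $1$. The event $k\in U$ contributes $O(R(K))$ by Lemma \ref{short}. When $k\notin U$, Lemma \ref{janson} with $L=K$ gives
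\begin{equation}\label{crude}
\P_x(k\in\sL(\X_k)\mid U)\le\min(1,x^k|U|/K).
\end{equation}
We also have $\phi(\lambda)\le\min(1,\lambda)$ and $Y\le|U|$.

Fix $\Lambda\ge1$ and let $w\ge1+\log\Lambda$. By \eqref{up}, the range $e^w|U|/K>\Lambda$ contributes $O(\Lambda^{-s}we^{sw}R(K))$. By \eqref{up}, \eqref{crude} and a dyadic decomposition, the range $e^w|U|/K<1/\Lambda$ contributes
\[
\ll\sum_{i\ge0}\frac{(2^i\Lambda e^w)^s(w+i)}{2^i\Lambda}R(K)\ll\Lambda^{s-1}we^{sw}R(K).
\]
The remaining range has probability $O(\Lambda^swe^{sw}R(K))$, so by Lemma \ref{fixedU} it contributes $o(we^{sw})R(K)$. As $0<s<1$ and $\Lambda$ is arbitrary, the proposition follows.
\end{proof}

We record one further bound. For $1\le w\le k$, take $\beta=1$ and $N=k/w$. Lemma \ref{short}, \eqref{crude} and the same dyadic decomposition give $\P_x(k\in\sL(\X_k))\ll we^{sw}R(K)$. Since
\begin{equation}\label{Rcomp}
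R(j)\ll(k/j)^{1/4}R(k)\qquad(1\le j\le k),
\end{equation}
it follows that
\begin{equation}\label{growth}
G_k(w)\ll w^2e^{sw}\qquad(1\le w\le k).
\end{equation}

\section{The lower bound in Proposition \ref{size}}\label{lower}

The slow start described in the introduction is carried out in the next lemma. The numerical fact behind it is that a $\Pois(10)$ variable equals $5$ with probability
\[
q=e^{-10}\,\frac{10^5}{5!}=0.0378\ldots>\frac65\cdot2^{-5}.
\]

\begin{lemma}\label{slow}
There is an absolute constant $C\ge1$ with the following property. Let $\ell,M,r$ be positive integers with $10\ell+30\le M\le\sqrt r$, and put $\beta=2^{-5\ell}$ and $J=r+M$. With $\Q$-probability
\[
\gg(6/5)^\ell\beta Mr^{-3/2},
\]
the interval $(0,J]$ contains exactly $r$ points of $\Pi$, and their lengths have sum at most $C2^J$ and at least $(1-C\beta)2^r$ distinct subset sums.
\end{lemma}

\begin{proof}
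Put
\[
J_0=14+10\ell,\qquad n=J-J_0,\qquad b=M-14-5\ell,\qquad D'_i=D_{J_0+i}-D_{J_0}.
\]
Then $r\le n\le2r$ and $M/2\le b\le\sqrt n$. Let $\cE_0$ be the event that $\Pi$ has no point in $(0,14]$ and exactly five points in each of the next $\ell$ intervals of length $10$. Let $\cE_1$ be the event that $D'_i>0$ for $1\le i\le n$ and $D'_n=b$. These events are independent, so by Lemma \ref{ballot} their intersection $\cE$ satisfies
\[
\Q(\cE)\gg q^\ell bn^{-3/2}\gg(6/5)^\ell\beta Mr^{-3/2}.
\]
On $\cE$ we have $D_{J_0}=14+5\ell$ and $D_J=M$, so there are exactly $r$ points in $(0,J]$. We show that the other two properties hold with probability at least $1/4$ given $\cE$.

Condition on the number of points in each unit interval. Label the points $1,\dots,r$ interval by interval, in random order within each interval. They are then independent and uniform in their intervals. Let $a_1,\dots,a_r$ be their lengths. By a \emph{relation} we mean a non-zero $\eta\in\{-1,0,1\}^r$ with $\sum\eta_ja_j=0$. If the last non-zero coordinate of a vector $\eta$ belongs to a point in $(i-1,i]$, then by \eqref{atom} it is a relation with probability at most $8\cdot2^{-i}$. The probability that some relation involves only the first $5\ell$ points is therefore at most
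\begin{equation}\label{norel}
\sum_{m=1}^\ell3^{5m}\cdot8\cdot2^{-14-10(m-1)}<\frac14 .
\end{equation}

Write $|\eta|$ for the number of non-zero coordinates of $\eta$, and let $Z$ be the sum of $2^{-|\eta|}$ over all other relations. There are $i-D_i$ points in $(0,i]$, and the sum of $2^{-|\eta|}$ over all vectors supported on them is $2^{i-D_i}$. So the conditional expectation of $Z$ is at most
\[
8\sum_{J_0<i\le J}2^{-D_i}\le\beta\sum_{i=1}^n2^{-D'_i}.
\]
By Lemma \ref{ballot} and \eqref{conv}, it follows that
\[
\E_\Q(Z\mid\cE)\le\frac\beta{\Q(\cE_1)}\sum_{i=1}^n\sum_{d\ge1}2^{-d}B_i(0,d)B_{n-i}(d,b)\ll\beta .
\]

Now consider $S=a_1+\dots+a_r$. The first $5\ell$ points contribute at most $5\ell2^{J_0}\le2^J$. If $t\in(J_0,J]$ and $\Pi\cup\{t\}$ satisfies $\cE_1$, then the walk $D'$ of $\Pi$ is non-negative and ends at $b+1$. Mecke's formula and \eqref{at} give
\[
\E_\Q(S\mid\cE)\le2^J+\frac{B_n(0,b+1)}{\Q(\cE_1)}\int_0^J2^t\,dt\ll2^J .
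\]

Take $C$ large. By \eqref{norel} and Markov's inequality, with probability at least $1/4$ given $\cE$ there is no relation among the first $5\ell$ points, $Z\le C\beta$, and $S\le C2^J$. A relation $\eta$ accounts for exactly $2^{r-|\eta|}$ ordered pairs of distinct subsets with equal sums. So there are $Z2^r$ such pairs in all, and at least $(1-Z)2^r$ distinct sums.
\end{proof}

\begin{proof}[Proof of Proposition \ref{size} (Lower bound)]
Let $\ell$ be large, $\beta=2^{-5\ell}$ and $\eps=3C\beta<\frac1{20}$. The cycles of length at most $K$ correspond to the points of $\Pi$ in $(0,\tau]$, where $\tau=\theta h_K=\log_2K+O(1)$. Put $J=\lfloor\tau\rfloor$, and apply Lemma \ref{slow} with $J-r=M+O(1)$ in place of $M$. Require also that $(J,\tau]$ contains no point and that there are no extra cycles. Each requirement costs a bounded factor. By \eqref{tilt}, the resulting event has $\P_x$-probability
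\[
\gg K^{-\delta}2^{sM}\cdot(6/5)^\ell\beta Mr^{-3/2}\gg(6/5)^\ell\eps\,M2^{sM}R(K).
\]
On this event $\max U\le C2^J\le eCK$, since $2^J\le e^{h_K}\le eK$. By increasing $C$ in the definition of $\eps$ we may assume that $\max U\le CK$. Then
\[
2^r\ge Y\ge e^{-CK/N}(1-C\beta)2^r\ge e^{-\eps}2^r .
\]
Choosing $\ell$ large in terms of $A$ gives \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{muprime}]
Let $t_1<t_2<\cdots$ be the points of $\Pi$, and let $2^r\tau_r$ be the number of distinct subset sums of $a(t_1),\dots,a(t_r)$. By \cite[Section 1.3]{GS}, for every Lipschitz function $\psi$ on $\R/\Z$,
\begin{equation}\label{mudef}
\int\psi\,d\mu'=\sqrt{2/\pi}\,\lim_{r\to\infty}\E_\Q\Big(\max(\log_2a(t_r)-r,0)\,\tau_r^s\,\psi(\log_2\tau_r)\Big).
\end{equation}
Fix a large $\ell$, let $\beta=2^{-5\ell}$, and let $r$ be large. Summing Lemma \ref{slow} over $M$ gives
\[
\sum_{\sqrt r/2\le M\le\sqrt r}\Q(\tau_r\ge1-C\beta,\ t_r\le r+M<t_{r+1})\gg(6/5)^\ell\beta r^{-1/2}.
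\]
Given $t_1,\dots,t_r$, the gap $t_{r+1}-t_r$ is exponential with mean $1$. So the expected number of $M$ in this range with $t_r\le r+M<t_{r+1}$ is $O(1)$, and it is $O(e^{-\sqrt r/4})$ if $t_r<r+\sqrt r/4$. Hence
\[
\Q(\tau_r\ge1-C\beta,\ t_r\ge r+\sqrt r/4)\gg(6/5)^\ell\beta r^{-1/2}.
\]
Take $\psi\ge0$ equal to $1$ on $[-3C\beta,0]$ and with integral $O(\beta)$. By \eqref{at} and \eqref{mudef} we get $\int\psi\,d\mu'\gg(6/5)^\ell\beta$. As $\ell$ is arbitrary, $\mu'$ has no bounded density. A measure with only finitely many non-zero Fourier coefficients would have one.
\end{proof}

\section{The upper bound in Proposition \ref{size}}\label{upper}

We now prove \eqref{up}. It is essential that $\log T$ appears only to the first power, so that the bound matches the factor $M$ in \eqref{low}.

It suffices to treat $x=1$. Indeed, if there are $m$ extra cycles we may apply the case $x=1$ with $2^mT$ in place of $T$, and $\E\,2^{sm}(1+m)\ll1$.

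Let $J=\lceil\theta h_K\rceil$, so that $K\le2^J\ll K$, and let $W$ be the number of distinct subset sums of the lengths of the points in $(0,J]$. Then $W\ge|\sL(\X_K)|$. Put $M=\lceil\log_2(2^JT/K)\rceil$, which is non-negative and equals $\log_2T+O(1)$. By \eqref{tilt}, it is enough to show that
\begin{equation}\label{goal}
\E_\Q\big(2^{sD_J}1_{W\ge2^{J-M}}\big)\ll2^{sM}(M+1)J^{-3/2}.
\end{equation}

Since $W\le2^{J-D_J}$, only walks with $D_J\le M$ contribute. We split these at a minimum. For integers $0\le j\le J$ and $c,d\ge0$, let $\cE=\cE(j,c,d)$ be the event
\[
\min_{0\le i\le J}D_i=D_j=-d,\qquad D_J=M-c .
\]
We may assume that $M-c+d\ge0$, as otherwise $\cE$ is empty. Let $S_j$ be the total length of the points in $(0,j]$. On $\cE$ there are $J-j-M+c-d$ points in $(j,J]$, so
\[
W\le(1+S_j)2^{J-j-M+c-d}\le(1+2^{-j}S_j)2^{J-M+c-d}.
\]
Consequently
\begin{equation}\label{markov}
\Q(\cE,\ W\ge2^{J-M})\le\min(1,2^{c-d})\,\E_\Q\big((1+2^{-j}S_j)1_\cE\big).
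\end{equation}

We have $\Q(\cE)=B_j(d,0)B_{J-j}(0,M-c+d)$. If $t\le j$ and $\Pi\cup\{t\}$ satisfies $\cE$, then the walk of $\Pi$ never goes below $-d$, equals $1-d$ at time $j$, and ends at $M-c+1$. By Mecke's formula and \eqref{at},
\[
\E_\Q(S_j1_\cE)\le B_j(d,1)B_{J-j}(1,M-c+d+1)\int_0^j2^t\,dt .
\]
Lemma \ref{ballot} now shows that the expectation in \eqref{markov} is
\[
\ll\frac{(d+1)(M+d+1)}{(j+1)^{3/2}(J-j+1)^{3/2}} .
\]
Sum over $j$ using \eqref{conv}, and note that $\min(1,2^{c-d})\le2^{s(c-d)/2}$. The left side of \eqref{goal} is then
\[
\ll J^{-3/2}\sum_{c,d\ge0}2^{s(M-c)}2^{s(c-d)/2}(d+1)(M+d+1)\ll2^{sM}(M+1)J^{-3/2}.
\]
This completes the proof of Proposition \ref{size}.

\section{Deduction of Theorems \ref{mainthm} and \ref{discrete}}\label{deduction}

The formula
\[
R(k)G_k(w)=\exp\Big(-\sum_{j\le k}\frac{x^j}j\Big)\sum_{\cc\,:\,k\in\sL(\cc)}\ \prod_{j\le k}\frac{(x^j/j)^{c_j}}{c_j!},\qquad x=e^{w/k},
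\]
in which $\cc=(c_1,\dots,c_k)$ runs over lists of non-negative integers, extends $G_k$ to an entire function. If $|w|\le w_0$ then $|x^j-1|\le je^{w_0}/k$ for $j\le k$. Comparing term by term with the same formula at $w_0$, we obtain $|G_k(w)|\le\exp(2e^{w_0})G_k(w_0)$. By \eqref{growth}, the functions $G_k$ are therefore uniformly bounded on compact sets. Both theorems come from the following lemma.

\begin{lemma}\label{nolimit}
The sequence $G_k$ does not converge locally uniformly on $\C$.
\end{lemma}

\begin{proof}
Suppose that it converges locally uniformly to $G$. Let $A$ be a large absolute constant, and fix $\beta$ and $\eps$ as in Proposition \ref{size}. With the notation \eqref{setup}, define a measure on $\R$ by
\[
\sigma_N(I)=\frac{\P_x(\log(K/Y)\in I)}{R(K)} .
\]
Since $Y\le N+1$, for large $N$ these measures are supported in a fixed half-line that is bounded below. Since $Y\le|U|$, the bound \eqref{up} gives
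\begin{equation}\label{tail}
\sigma_N((-\infty,y])\ll(1+y)e^{sy}\qquad(y\ge0).
\end{equation}

Let $m=\lfloor1/(4\eps)\rfloor$, and for $0\le j<m$ let $I_j=[2j\eps,(2j+1)\eps]$. These are disjoint subintervals of $[0,\frac12]$. For each $j$, let $N=K/\beta$ tend to infinity with $K$ of the form $\lfloor e^{2j\eps}2^n\rfloor$, and let $\sigma^{(j)}$ be a vague limit of $\sigma_N$ along a subsequence. It again satisfies \eqref{tail}. Here $\lfloor\log_2K\rfloor=n$ and $\log(K/2^{n-M})\to2j\eps+M\log2$, so \eqref{low} implies that
\begin{equation}\label{peak}
\sigma^{(j)}(I_j+M\log2)\ge A\eps\,M2^{sM}
\end{equation}
for all large integers $M$.

On the other hand, if $w>0$ and $k=\lfloor wN\rfloor$ then
\[
\frac{\P_x(k\in\sL(\X_k))}{R(K)}=G_k(k/N)\frac{R(k)}{R(K)}\to(\beta/w)^\delta G(w).
\]
By \eqref{tail} and the bound $\phi(\lambda)\le\min(1,\lambda)$, we may pass to the limit in Proposition \ref{ltg}. This gives
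\begin{equation}\label{same}
\int\phi(e^{w-\gamma-y})\,d\sigma^{(j)}(y)=(\beta/w)^\delta G(w)+o(we^{sw})\qquad(w\to\infty).
\end{equation}
The main term does not depend on $j$. We will deduce that, far to the right, the measure $\sigma^{(0)}$ has all of the peaks \eqref{peak} at once.

Define $\rho_{j,M}(I)=\sigma^{(j)}(I+M\log2)/(M2^{sM})$. By \eqref{tail}, for all real $y$,
\begin{equation}\label{tail2}
\rho_{j,M}((-\infty,y])\ll\Big(1+\frac{\max(y,0)}M\Big)e^{sy}+2^{-sM}.
\end{equation}
Let $M\to\infty$ along a subsequence on which $\rho_{j,M}$ has a vague limit $\rho_j$ for every $j<m$. Then
\begin{equation}\label{rho}
\rho_j((-\infty,y])\ll e^{sy},\qquad\rho_j(I_j)\ge A\eps .
\end{equation}
Fix $t\in\R$, put $w=t+\gamma+M\log2$ in \eqref{same}, and divide by $M2^{sM}$. The bound \eqref{tail2} controls both tails of the integral, so we may pass to the limit. We find that $\int\phi(e^{t-y})\,d\rho_j(y)$ does not depend on $j$. In other words $\kappa*\omega=0$, where
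\[
\kappa(t)=e^{-st}\phi(e^t),\qquad d\omega(y)=e^{-sy}\,d(\rho_j-\rho_0)(y).
\]
The function $\kappa$ is integrable. With $z=s+i\xi$, its Fourier transform is
\[
\int_\R\kappa(t)e^{-i\xi t}\,dt=\E\int_0^\infty(1-e^{-\lambda V})\lambda^{-z-1}\,d\lambda=\frac{\Gamma(1-z)}z\,\E V^z,
\]
which never vanishes. By Wiener's theorem, the translates of $\kappa$ span a dense subspace of $L^1(\R)$. If $\psi$ is continuous with compact support, then $\omega*\psi$ is bounded by \eqref{rho}, and $\kappa*(\omega*\psi)=0$. Hence $\omega*\psi=0$, and so $\omega=0$.

Thus $\rho_j=\rho_0$ for every $j$. The two parts of \eqref{rho} now give
\[
A/5\le A\eps m\le\rho_0([0,\tfrac12])\ll1,
\]
with an absolute implied constant. This is false when $A$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{discrete}]
If $G_k(w)$ converged on a set with an accumulation point, then $G_k$ would converge locally uniformly by Vitali's theorem. This contradicts Lemma \ref{nolimit}.
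\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
For $v>1$ put $F_k(v)=i(\lfloor vk\rfloor,k)/R(k)$. From \eqref{efg}, \eqref{Rcomp} and the symmetry $i(n,k)=i(n,n-k)$ we get
\begin{equation}\label{dom}
F_k(v)\ll1+(v-1)^{-1/4}.
\end{equation}
When $x<1$, the sum $\sum_jjX_j$ equals $n$ with $\P_x$-probability $(1-x)x^n$, and given this the $X_j$ are distributed as the cycle counts of a uniform element of $\cS_n$. This is the construction of Shepp and Lloyd \cite{SL}. Hence, for $w<0$ and $x=e^{w/k}$,
\begin{equation}\label{laplace}
G_k(w)=\frac{1-x}{R(k)}\sum_{n\ge k}i(n,k)x^n=-w\int_1^\infty F_k(v)e^{wv}\,dv .
\end{equation}

Suppose that $F_k(v)$ converges for almost every $v>v_0$. By Lemma \ref{nolimit} and Montel's theorem, there are two subsequences along which $G_k$ converges to distinct entire functions $G$ and $\tilde G$. By \eqref{dom} we may assume that $F_k$ converges weakly in $L^2[1,v_0]$ along each of them. Let $F$ be the difference of the two weak limits. By dominated convergence, the range $v>v_0$ in \eqref{laplace} contributes equally to $G$ and $\tilde G$. Therefore
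\[
G(w)-\tilde G(w)=-we^w\Phi(w),\qquad\Phi(w)=\int_1^{v_0}F(v)e^{w(v-1)}\,dv,
\]
first for $w<0$ and then, by analytic continuation, for all $w$.

The function $\Phi$ is entire, of exponential type, and bounded on $\Re w\le0$. By \eqref{growth} we also have $\Phi(w)\ll we^{-(1-s)w}$ for real $w\ge1$. The Phragm\'en--Lindel\"of principle, applied in the two quadrants of the right half-plane, shows that $\Phi$ is bounded on $\C$. So $\Phi$ is constant, and since $s<1$ the constant is $0$. Thus $G=\tilde G$, a contradiction.
\end{proof}

\end{document}
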